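\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{C}^\times}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scN}{\mathcal{N}}
\newcommand{\scO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
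\DeclareMathOperator{\add}{add}

\title[Non-commutative crepant resolutions for Cayley sums]
{Non-commutative crepant resolutions for Cayley sums of lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A {\em non-commutative crepant resolution} (NCCR)
of a normal Gorenstein domain $R$
is an algebra $\Lambda = \End_R(V)$,
with $V$ a non-zero finitely generated reflexive module,
which has finite global dimension
and is maximal Cohen--Macaulay over $R$ \cite{VdB_NCCR}.
Dimer models are the main source of such algebras in toric geometry.
The path algebra of a consistent dimer model is an NCCR
of a Gorenstein affine toric 3-fold
(see \cite{Mozgovoy-Reineke, Davison, Broomhead}),
and Ishii and Ueda \cite{IU_note} show how
consistency can be read off from zigzag paths.
Every lattice polygon comes from a consistent dimer model
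\cite{Gulotta, IU_special},
so that all Gorenstein affine toric 3-folds have NCCRs.

For a lattice polytope $\Delta$ of any dimension,
let $R_\Delta$ be the coordinate ring
of the Gorenstein affine toric variety
whose fan is the cone over $\Delta$.
Van den Bergh conjectures that
$R_\Delta$ always has an NCCR
\cite[Conjecture 3.7]{VdB_ICM}.
Beyond polygons, this is known
when the weights are quasi-symmetric \cite{SVdB},
when the class group has rank at most one
\cite{VdB_NCCR, Tomonaga, Malter-Sheshmani},
when a projective crepant resolution by a toric stack
has fibers of dimension at most one \cite{SVdB_I},
and for several special families
(see e.g.\ \cite{Higashitani-Nakajima, Hanihara-Nakajima}).
In this paper, we extend the existence theorem
from one polygon to any number of arbitrary polygons:

\begin{thm} \label{th:main}
Let $r \ge 1$, and let $\Delta$ be a lattice polytope of dimension $r+1$
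whose vertices lie on $r$ parallel $2$-planes.
Then $R_\Delta$ has an NCCR.
More precisely, the toric stack $X$
associated with some lattice triangulation of $\Delta$
has a tilting complex $T$ such that
$\Lambda = \End(T)$ is an NCCR of $R_\Delta$ and
$$
 \RHom(T, \bullet) : D^b \coh X \to D^b \module \Lambda
$$
is an equivalence.
\end{thm}

Up to a finite change of the lattice,
these polytopes are the {\em Cayley sums}
of lattice polygons $Q_1, \dots, Q_r \subset \bR^2$,
where points and segments count as polygons.
The toric variety of the Cayley sum has dimension $r+2$,
and is the total space of Altmann's deformation \cite{Altmann}
of the toric 3-fold of the Minkowski sum $Q_1 + \dots + Q_r$.
The construction is equivariant,
and hence also resolves many singularities which are not toric:

\begin{crl} \label{cr:main}
Let $\varphi_i(u) = \max_{w \in Q_i} \langle u, w \rangle$
be the support functions of lattice polygons $Q_1, \dots, Q_r$.
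Let $f_1, \dots, f_r$ be functions on a smooth affine variety $\Spec A$
such that at every point,
those $f_i$ which vanish there have linearly independent differentials.
Then the ring
$$
 \bigoplus_{u \in \bZ^2}
  A \, f_1^{\varphi_1(u)} \cdots f_r^{\varphi_r(u)} z^u
$$
has an NCCR.
\end{crl}

Two new features appear for $r \ge 2$.
First, modules of rank one, which are the ones given by dimer models,
no longer suffice.
The toric 4-fold of \v{S}penko and Van den Bergh
\cite[Section 10.1]{SVdB}
has no NCCR built from such modules,
and its polytope has six vertices on two parallel planes.
Second, fibers of dimension two cannot be avoided in general,
even by using stacks.
The result of \cite{SVdB_I},
which is the closest to Theorem \ref{th:main}
and covers both $r = 1$ and the example just mentioned,
then does not apply.
Toda and Uehara \cite{Toda-Uehara} treat fibers of dimension two
if there is a globally generated ample line bundle $L$
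with $H^2(L^{-1}) = 0$,
but no such $L$ exists once a fiber contains a toric surface
with five or more boundary curves.
We do not prove Van den Bergh's conjecture for general polytopes,
and we do not claim that $T$ is a vector bundle.

The proof adds lattice points to the polygons one at a time,
which reverses the removal of corners in \cite{IU_special, SVdB_II}.
We fix notation on Cayley sums in Section \ref{sc:cayley}.
Section \ref{sc:silting} contains the homological tools,
which are variants of the silting reduction
of Aihara, Iyama and Yang \cite{Aihara-Iyama, Iyama-Yang}
and of the universal extensions
of Hille and Perling \cite{Hille-Perling}.
The main new ingredient is in Section \ref{sc:step},
where repeated division with remainder
produces a family of line bundles
on the divisor of the new lattice point.
In Section \ref{sc:induction},
we use these line bundles to carry out the induction.

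\section{Cayley sums and toric stacks}
 \label{sc:cayley}

We work over $\bC$.
A {\em lattice polygon} is the convex hull
of a non-empty finite subset of $\bZ^2$.
For lattice polygons $Q_1, \dots, Q_r$
with support functions $\varphi = (\varphi_1, \dots, \varphi_r)$, put
$$
 R = \bigoplus_{u \in \bZ^2} \bC[t] \, \vartheta_u,
 \qquad
 \vartheta_u = z^u t^{\varphi(u)},
$$
where $z = (z_1, z_2)$ and $t = (t_1, \dots, t_r)$.
Since each $\varphi_i$ is convex, one has
\begin{equation} \label{eq:product}
 \vartheta_u \vartheta_{u'} = t^c \, \vartheta_{u+u'}
 \quad \text{for some } c \in \bN^r,
\end{equation}
and $c = 0$ if $u$ and $u'$ lie in a convex cone on which $\varphi$ is linear.
The ring $R$ is the toric ring of the cone in $\bR^2 \oplus \bR^r$
generated by the vectors $(-w, e_i)$ for $w \in Q_i$,
and the convex hull of these vectors is the {\em Cayley sum}
of $Q_1, \dots, Q_r$.
We do not require this cone to have full dimension.
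The dense torus of $\Spec R$ is denoted by $\bT$.
For example, if every $Q_i$ is the standard triangle,
then $\Spec R$ is the hypersurface $x_1 x_2 x_3 = t_1 \cdots t_r$.

A {\em stacky crepant resolution}
of a normal Gorenstein affine variety $\Spec R$
is a proper birational morphism $\pi : X \to \Spec R$
from a smooth Deligne--Mumford stack,
which is an isomorphism outside a subset of codimension two in $\Spec R$
and satisfies $\omega_X \cong \pi^* \omega_R$.
The toric stack \cite{BCS} of a lattice triangulation of a lattice polytope
is such a resolution (see e.g.\ \cite{SVdB_II}).
It is the quotient of a quasi-affine variety by a diagonalizable group.
Hence its category of perfect complexes, equivariant or not,
is generated as a thick subcategory by equivariant line bundles.

By duality, it is enough to control extensions of positive degree:

\begin{lmm} \label{lm:nccr}
Let $X \to \Spec R$ be a stacky crepant resolution,
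and let $T$ be a generator of $D^b \coh X$
having $\scO_X$ as a direct summand.
If $\Ext^i(T, T) = 0$ for $i > 0$,
then $T$ is a tilting complex,
$\Lambda = \End(T)$ is an NCCR of $R$, and
$D^b \coh X \cong D^b \module \Lambda$.
\end{lmm}

\begin{proof}
We follow the argument for vector bundles in \cite{VdB_NCCR, SVdB_I}.
The complex $L = \RHom(T, T)$ has finitely generated cohomology
in degrees $\le 0$.
Grothendieck duality \cite{Nironi} gives $L \cong \RHom_R(L, R)$,
and the right hand side lies in degrees $\ge 0$.
Hence $L = \Lambda$ and $\Ext^i_R(\Lambda, R) = 0$ for $i > 0$,
so that $T$ is tilting and $\Lambda$ is maximal Cohen--Macaulay.
Since $X$ is smooth and separated,
the direct image of $\scO_X$ under the diagonal is perfect.
Thus $\Lambda$ is a perfect bimodule over itself
and has finite global dimension,
which also gives the equivalence.

The module $V = \RHom(\scO_X, T)$ is a summand of $\Lambda$,
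and hence is reflexive.
At a prime of height one, $\pi$ is an isomorphism
and $T$ is the free module $V$.
The map $\Lambda \to \End_R(V)$ of reflexive modules
is therefore an isomorphism in codimension one,
and so is an isomorphism.
\end{proof}

\section{Silting sequences}
 \label{sc:silting}

For a stack $X$ with an action of $\bT$,
let $\scD(X)$ be the category of equivariant perfect complexes.
In this section,
$\scD$ is such a category or a Verdier quotient of it.
We write
$$
 \Ext^i(E, F) = \bigoplus_\chi \Hom_{\scD}(E, F \otimes \chi [i]),
$$
where $\chi$ runs over the characters of $\bT$,
and use $\Hom$ and $\End$ for $\Ext^0$.
In $\scD(X)$ these are the ordinary extension groups on $X$.
Morphisms are taken to be homogeneous,
and characters are suppressed from the notation.
Accordingly, $\add E$ consists of
the summands of finite sums of objects $E \otimes \chi$,
and $\langle E \rangle$ is the thick subcategory generated by $\add E$.
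An object $E$ is {\em presilting} if $\Ext^i(E, E) = 0$ for $i > 0$.

\begin{dfn}
A sequence $(E_0, \dots, E_l)$ in $\scD$ is a {\em silting sequence}
if each $E_j$ is presilting in
$\scD / \langle E_0, \dots, E_{j-1} \rangle$.
The endomorphism algebra of $E_j$ in this quotient,
which may be zero, is the {\em block} of $E_j$.
\end{dfn}

The next two lemmas are essentially contained in
\cite[Section 3]{Iyama-Yang},
except that we need to allow $\Ext^1(P, P) \ne 0$ in the first one:

\begin{lmm} \label{lm:quotient}
Assume that $\Ext^i(P, P) = 0$ for $i > 1$,
$\Ext^i(E, P) = 0$ for $i > a$, and
$\Ext^i(P, F) = 0$ for $i > b$.
Then the map
$$
 \Ext^i_{\scD}(E, F) \to \Ext^i_{\scD / \langle P \rangle}(E, F)
$$
is surjective for $i \ge a+b$ and bijective for $i > a+b$.
\end{lmm}

\begin{proof}
Every object of $\langle P \rangle$ is a summand
of an iterated extension $Z$ of shifts of objects of $\add P$.
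Since $\Hom(P[j], P[k+1]) = 0$ for $k > j$,
the factors can be reordered to give a triangle $Z' \to Z \to Z''$,
where $Z'$ involves only shifts $[j]$ with $j \le a$
and $Z''$ only those with $j > a$.
Every morphism $E \to Z$ then factors through $Z'$,
and $\Hom(Z', F[i]) = 0$ for $i > a+b$.
A morphism which vanishes in the quotient
factors through some such $Z$,
so the injectivity follows.

Let $i \ge a+b$, and represent a morphism in the quotient
by $f : E \to F'$ and a triangle $F[i] \to F' \to Z$ with $Z$ as above.
The map $Z' \to Z$ lifts to $F'$ since $\Hom(Z', F[i+1]) = 0$.
After subtracting from $f$ a morphism which factors through $Z'$,
we may therefore assume that the composite $E \to Z$ is zero.
Then $f$ lifts to $F[i]$.
\end{proof}

\begin{lmm} \label{lm:lift}
Let $X \to \Spec R$ be a toric stacky crepant resolution,
and let $(E_0, \dots, E_l)$ be a silting sequence in $\scD(X)$.
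Then there is a presilting object $T_0 \oplus \dots \oplus T_l$
such that $T_0 = E_0$ and
$T_j \cong E_j$ in $\scD(X) / \langle E_0, \dots, E_{j-1} \rangle$.
In particular, $(T_0, \dots, T_l)$ is a silting sequence
which has the same blocks and generates the same subcategory.
\end{lmm}

\begin{proof}
Suppose that $P = T_0 \oplus \dots \oplus T_{j-1}$ has been constructed,
and put $E = E_j$.
The sum of all the extension groups between two objects
is a finitely generated $R$-module.
If the largest $i$ with $\Ext^i(P, E) \ne 0$ is positive,
choose a map $P'[-i] \to E$ with $P' \in \add P$
which is surjective on $\Ext^i(P, \bullet)$,
and replace $E$ with its cone.
This lowers $i$, so that we can achieve $\Ext^{>0}(P, E) = 0$.
Dually, if the largest $i$ with $\Ext^i(E, P) \ne 0$ is positive,
we lower it by replacing $E$
with the fiber of a map $E \to P'[i]$.
The fiber is an extension of $E$ by $P'[i-1]$,
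so that the first vanishing is preserved.
The resulting object $T_j$ has no positive extensions with $P$
in either direction,
and is presilting by Lemma \ref{lm:quotient} with $a = b = 0$.
\end{proof}

Silting sequences will be found by the following criterion:

\begin{lmm} \label{lm:criterion}
A sequence $(G_0, \dots, G_l)$ in $\scD$ is a silting sequence
if for all $m$ and $n$,
\begin{enumerate}
 \item
$\Ext^i(G_m, G_n) = 0$ for $i > 1$,
 \item
$\Ext^1(G_m, G_n)$ is finitely generated over $\End(G_m)$, and
 \item
every morphism $G_m \to G_n[1]$ factors through
an object of $\add(G_0 \oplus \dots \oplus G_{n-1})$.
\end{enumerate}
\end{lmm}

\begin{proof}
By induction on $n$, we construct triangles $G_n \to T_n \to C_n$
such that $C_n$ is an iterated extension of $G_0, \dots, G_{n-1}$
and $\Ext^1(G_m, T_n) = 0$ for all $m$.
By (2) and (3), there are a finite sum $G'$ of copies of $G_0, \dots, G_{n-1}$
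and a morphism $G' \to G_n[1]$
through which every morphism $G_m \to G_n[1]$ factors.
Let $G' \to T' \to C'$ be the corresponding sum
of the triangles already constructed.
Since $\Ext^2(C', G_n) = 0$,
our morphism extends to $T'$, and defines a triangle
$$
 G_n \to T_n \to T' \to G_n[1].
$$
The map $\Hom(G_m, T') \to \Ext^1(G_m, G_n)$ is surjective
and $\Ext^1(G_m, T')$ is zero,
so that $\Ext^1(G_m, T_n) = 0$.

It follows that $T_0 \oplus \dots \oplus T_l$ is presilting.
Modulo
$\langle G_0, \dots, G_{n-1} \rangle = \langle T_0, \dots, T_{n-1} \rangle$,
the object $G_n$ is isomorphic to $T_n$,
which is presilting there by Lemma \ref{lm:quotient}.
\end{proof}

\section{Adding a lattice point}
 \label{sc:step}

Let $Q_1' \subset Q_1$ be lattice polygons
such that exactly one lattice point $v$ of $Q_1$ lies outside $Q_1'$.
We write $R$ and $\vartheta_u$ for the objects
attached to $(Q_1, Q_2, \dots, Q_r)$,
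and $R'$, $\varphi'$ and $\vartheta'_u$ for those
attached to $(Q_1', Q_2, \dots, Q_r)$.
Grade $R'$ by
$$
 \deg z^u t^a = \langle u, v \rangle - a_1.
$$
Then $\deg t_1 = -1$, the other $t_i$ have degree zero,
and $\vartheta'_u$ has degree
$$
 h(u) = \min_{w \in Q_1'} \langle u, v - w \rangle.
$$
Put $S = R'[x]$ with $\deg x = 1$.
The ring $R$ is the part of $R'$ of degree $\le 0$,
and we identify it with $S_0$ by $f \mapsto x^{-\deg f} f$.
The element $t_1 \in R$ becomes $x t_1$, and
\begin{equation} \label{eq:theta}
 \vartheta_u =
 \begin{cases}
  x^{-h(u)} \vartheta'_u & h(u) \le 0, \\
  t_1^{h(u)} \vartheta'_u & h(u) > 0.
 \end{cases}
\end{equation}

Let $X' \to \Spec R'$ be the toric stack of a lattice triangulation,
and define
$$
 Y = \bigl[ (\Spec S \setminus V(S_{>0})) / \Gm \bigr],
 \qquad
 X = Y \times_{[\Spec R' / \Gm]} [X' / \Gm].
$$
The torus $\bT$ acts on them through $R'$ and $X'$.
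The stack $X$ is open in $[(X' \times \bA^1) / \Gm]$ and is toric.
Its fan consists of the cones $\tau$ of $X'$,
together with the joins of $(-v, e_1)$ with those $\tau$
on whose orbits some monomial of $R'_{>0}$ does not vanish.
The latter are the cones visible from $(-v, e_1)$.
Hence $X$ is the toric stack of the triangulation of the new Cayley sum
obtained by placing the new vertex.

Let $\scO(n)$ be the line bundle on $Y$ or $X$ given by the graded module $S(n)$.
For a graded $R'$-module $N$, or a complex of such,
$\widetilde N$ denotes the sheaf on $Y$ given by $N \otimes_{R'} S$.
An object $E$ of $\scD(X')$ pulls back to an object of $\scD(X)$
denoted by the same letter, and flat base change gives
\begin{equation} \label{eq:basechange}
 \RHom_X(E(m), F(n))
  = R\Gamma \bigl( Y, \RHom_{X'}(E, F)^{\sim} (n-m) \bigr).
\end{equation}
In particular, the pull-back identifies $\scD(Y)$
with the thick subcategory of $\scD(X)$ generated by all $\scO(n)$.

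The set $\{ h \ge 0 \} \subset \bR^2$ is the normal cone of $Q_1$ at $v$.
It is a two-dimensional convex cone, possibly a half-plane,
with interior $\{ h > 0 \}$.
Subdivide it into at least two unimodular cones
on which $\varphi'$ is linear,
and let $\rho_0, \dots, \rho_{s+1}$ be the primitive generators
of the rays in their natural order.
Put
$$
 y_i = \vartheta'_{\rho_i}, \qquad h_i = h(\rho_i) = \deg y_i.
$$
Then $h_0 = h_{s+1} = 0$ and $h_1, \dots, h_s > 0$,
and $V(S_{>0})$ is the common zero locus of $x, y_1, \dots, y_s$.

\begin{lmm} \label{lm:chain}
The following hold:
\begin{enumerate}
 \item
If $i < j < k$ and $(i, k) \ne (0, s+1)$,
then there are positive integers $a, b, d$ such that
$y_i^a y_k^b$ is divisible by $y_j^d$ in $R'$ and $a h_i \le d h_j$.
 \item
$R'[y_i^{-1}, y_{i+1}^{-1}] = \bC[t][y_i^{\pm 1}, y_{i+1}^{\pm 1}]$
for $0 \le i \le s$.
 \item
$h_1 = h_s = 1$.
\end{enumerate}
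\end{lmm}

\begin{proof}
For (1), write $d \rho_j = a \rho_i + b \rho_k$,
and use \eqref{eq:product} and the concavity of $h$.
For (2), the linear function which agrees with $\varphi'$
at $\rho_i$ and $\rho_{i+1}$ is a lower bound for $\varphi'$.
Hence $\vartheta'_{\alpha \rho_i + \beta \rho_{i+1}}
= t^c y_i^\alpha y_{i+1}^\beta$
with $c \in \bN^r$ for all $\alpha, \beta \in \bZ$.

On the cone spanned by $\rho_0$ and $\rho_1$,
one has $h = \langle \bullet, v - w \rangle$ for a vertex $w$ of $Q_1'$.
A lattice point strictly between $w$ and $v$
would have a larger pairing with $\rho_1$ than any point of $Q_1'$,
contrary to the assumption on $v$.
Thus $v - w$ is primitive.
Since it is orthogonal to $\rho_0$, we obtain $h_1 = 1$,
and similarly $h_s = 1$.
\end{proof}

Let $\iota : D \to Y$ be the Cartier divisor $\{ x = 0 \}$,
which is a normal toric stack with normal bundle $K = \scO_D(1)$.
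Its complement is $\Spec R'$.
The divisor $D$ is covered by the open substacks
$$
 U_i = \{ y_i \ne 0 \} = [\Spec R'[y_i^{-1}] / \Gm],
 \qquad 1 \le i \le s,
$$
and Lemma \ref{lm:chain}(1) shows that
\begin{equation} \label{eq:interval}
 U_i \cap U_k \subset U_j \qquad (i < j < k).
\end{equation}
Hence the divisor of the section $y_i$ of $K^{h_i}$
is the sum of two disjoint effective Cartier divisors
$Z_i^-$ and $Z_i^+$, possibly empty,
whose supports are the complements of
$U_i \cup \dots \cup U_s$ and $U_1 \cup \dots \cup U_i$ respectively.

\begin{lmm} \label{lm:monotone}
For $1 \le i < j \le s$, one has $Z_j^+ / h_j \le Z_i^+ / h_i$.
\end{lmm}

\begin{proof}
Any point of $Z_j^+$ lies in $U_k$ for some $k > j$.
On $U_k$, the divisors $Z_i^+$ and $Z_j^+$ are those of $y_i$ and $y_j$,
and $y_k$ is invertible.
Lemma \ref{lm:chain}(1) then gives
$d Z_j^+ \le a Z_i^+$ on $U_k$, with $a / (d h_j) \le 1 / h_i$.
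\end{proof}

For $1 \le p \le s+1$, consider the open substacks
$$
 Y_p = Y \setminus \{ x = y_p = \dots = y_s = 0 \},
 \qquad
 D_p = D \cap Y_p = U_p \cup \dots \cup U_s.
$$
They interpolate between $Y_1 = Y$ and $Y_{s+1} = \Spec R'$.
The line bundles $K^{-n}$ have higher cohomology in general.
We correct them by reducing the exponent modulo $h_i$
each time we pass through $U_i$:

\begin{dfn} \label{df:F}
For $1 \le p \le s$ and $0 \le n < h_p + h_{p+1}$,
define integers $\nu_i(n)$ and $q_i(n)$ by $\nu_p(n) = n$ and
$$
 \nu_{i-1}(n) = q_i(n) h_i + \nu_i(n), \qquad 0 \le \nu_i(n) < h_i
 \qquad (p < i \le s).
$$
The line bundle $F_n^p$ on $D$ is
$$
 F_n^p = K^{-n} \Bigl( \sum_{i = p+1}^{s} q_i(n) Z_i^+ \Bigr).
$$
\end{dfn}

For $p \le i < s$, the restriction of $F_n^p$ to $U_i \cup U_{i+1}$
is identified with $K^{-\nu_i(n)}$,
and two consecutive identifications differ on $U_i$ by a power of $y_i$.
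In the next two lemmas we fix $p$,
and write $F_n$ for the restriction of $F_n^p$ to $D_p$.

\begin{lmm} \label{lm:vanishing}
For all $m$ and $n$ and all $e \ge 0$,
the line bundle $L = F_m^{-1} \otimes F_n \otimes K^e$ on $D_p$
has no higher cohomology.
\end{lmm}

\begin{proof}
By \eqref{eq:interval},
the intersection of $U_p \cup \dots \cup U_i$ with $U_{i+1}$
is $U_i \cap U_{i+1}$.
The Mayer--Vietoris sequence therefore shows that
$R\Gamma(D_p, L)$ is the two-term complex
$$
 \bigoplus_{i=p}^{s} \Gamma(U_i, L)
  \to \bigoplus_{i=p}^{s-1} \Gamma(U_i \cap U_{i+1}, L).
$$
On $U_i \cup U_{i+1}$ one has $L = K^{d_i}$
with $d_i = \nu_i(m) - \nu_i(n) + e$, so that
$$
 d_p > - h_p - h_{p+1},
 \qquad
 d_i > - h_i \quad (i > p).
$$
By Lemma \ref{lm:chain}(2),
the space $\Gamma(U_i \cap U_{i+1}, L)$ is spanned by the monomials
$\mu = t^c y_i^\alpha y_{i+1}^\beta$ with $c \in \bN^r$ and
\begin{equation} \label{eq:degree}
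 \alpha h_i + \beta h_{i+1} = d_i + c_1 \ge d_i.
\end{equation}

We claim that $\mu$ extends to $U_p \cup \dots \cup U_i$ if $\alpha < 0$.
For $i = p$, the inequality \eqref{eq:degree} gives $\beta \ge 0$,
so that $\mu$ is regular on $U_p$.
For $i > p$, it gives $\beta > 0$.
Then $\mu$ is regular on $U_i$.
Since $\rho_{i-1} + \rho_{i+1} \in \bZ \rho_i$,
its restriction to $U_{i-1} \cap U_i$ is a monomial
in which $y_{i-1}$ has the exponent $-\beta < 0$,
and the claim follows by induction on $i$.
In particular, $\mu$ is a coboundary if $\alpha < 0$.

If $\alpha \ge 0$, then $\mu$ is regular on $U_{i+1}$.
It is thus a coboundary if $i + 1 = s$,
and is cohomologous to a section on $U_{i+1} \cap U_{i+2}$ otherwise.
Descending induction on $i$ shows that every cochain of degree one
is a coboundary.
\end{proof}

The same remainders also control the maps twisted by the normal bundle:

\begin{lmm} \label{lm:factor}
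For all $m$ and all $n \ge 1$,
every morphism $F_m \to F_n \otimes K$ on $D_p$
factors through an object of $\add(F_0 \oplus \dots \oplus F_{n-1})$.
\end{lmm}

\begin{proof}
If no $\nu_i(n)$ is zero, then $q_i(n-1) = q_i(n)$ for all $i$,
and $F_n \otimes K = F_{n-1}$.
Otherwise, let $\ell > p$ be the first index with $\nu_\ell(n) = 0$.
Then $q_i(n-1) = q_i(n)$ for $i < \ell$,
whereas $q_\ell(n-1) = q_\ell(n) - 1$ and $\nu_\ell(n-1) = h_\ell - 1$.
Since $q_i(n) = 0$ for $i > \ell$, we obtain
$$
 F_{n-1}^{-1} \otimes F_n \otimes K
  = \scO \Bigl( Z_\ell^+ - \sum_{i > \ell} q_i(n-1) Z_i^+ \Bigr).
$$
As $\sum_{i > \ell} q_i(n-1) h_i < h_\ell$,
this divisor is effective by Lemma \ref{lm:monotone}.
It defines a morphism
$$
 \sigma : F_{n-1} \to F_n \otimes K
$$
which is invertible outside $Z_\ell^+$.

Put $k = \nu_\ell(m)$.
Since $\nu_{\ell-1}(n)$ is a positive multiple of $h_\ell$,
one has $k < h_\ell \le \nu_i(n)$ for $p \le i < \ell$.
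Hence $k < n$, and $k < h_i$ for $p < i \le \ell$.
It follows that $q_i(k) = 0$ for $i \le \ell$ and
$q_i(k) = q_i(m)$ for $i > \ell$.
Using $m - k = \sum_{p < i \le \ell} q_i(m) h_i$ and
$K^{h_i} \cong \scO(Z_i^- + Z_i^+)$, we find
$$
 F_m^{-1} \otimes F_k
  \cong \scO \Bigl( \sum_{p < i \le \ell} q_i(m) Z_i^- \Bigr).
$$
This defines a morphism $\tau : F_m \to F_k$
which is invertible outside $Z_\ell^-$.

The sections $\sigma$ and $\tau$ have no common zero,
so that their Koszul complex
\begin{multline*}
 0 \to F_k^{-1} \otimes F_{n-1}
   \to (F_m^{-1} \otimes F_{n-1}) \oplus (F_k^{-1} \otimes F_n \otimes K) \\
   \to F_m^{-1} \otimes F_n \otimes K \to 0
\end{multline*}
is exact.
Its first term has no $H^1$ by Lemma \ref{lm:vanishing}.
Every morphism $F_m \to F_n \otimes K$ is therefore of the form
$\sigma \circ g + g' \circ \tau$,
and factors through $F_{n-1} \oplus F_k$.
\end{proof}

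We also need the cohomology of line bundles on the ambient stacks:

\begin{lmm} \label{lm:ambient}
One has $H^i(Y_p, \scO) = 0$ for $i > 1$ and $1 \le p \le s$, and
$H^i(Y, \scO(n)) = 0$ for $i > 0$ and $n \ge -1$.
\end{lmm}

\begin{proof}
For $i > 0$, the direct limit of the maps
$$
 x : H^i(Y_p, \scO(n-1)) \to H^i(Y_p, \scO(n)), \qquad n \ge 0,
$$
is zero, since $Y_p \setminus D$ is affine.
These maps are injective for $i > 1$,
because $H^{i-1}(D_p, K^n) = 0$ by Lemma \ref{lm:vanishing}.
For $i = p = 1$, it suffices to show that
any monomial $\mu = z^u t^a$ in $\Gamma(D, K^n)$ with $n \ge 0$
belongs to $R'$.

By Lemma \ref{lm:chain}(2), for each $0 \le j \le s$
we can write $\mu = t^c y_j^\alpha y_{j+1}^\beta$ with $c \in \bN^r$,
and then $\alpha h_j + \beta h_{j+1} \ge 0$.
This gives $\beta \ge 0$ for $j = 0$ and $\alpha \ge 0$ for $j = s$,
which means that $u$ lies in the cone $\{ h \ge 0 \}$.
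For some $j$ both $\alpha$ and $\beta$ are then non-negative,
and so $\mu \in R'$.
\end{proof}

\section{Silting sequences on toric stacks}
 \label{sc:induction}

We keep the notation of Section \ref{sc:step},
and put $G_n^p = \iota_* F_n^p \in \scD(Y)$.
We use the localization theorem \cite{Neeman} in the following form.
On the quotient of a quasi-affine variety by a torus,
the perfect complexes supported on the zero locus
of finitely many homogeneous functions
are generated by the twists of their Koszul complex,
and the quotient by this subcategory embeds fully faithfully
into the category of perfect complexes on the complement.

\begin{prp} \label{pr:Y}
The objects $\scO$ and $\scO(-1)$, followed by the objects
$$
 G_n^p \qquad (1 \le p \le s, \ h_p \le n < h_p + h_{p+1})
$$
in the lexicographic order of $(p, n)$,
form a silting sequence which generates $\scD(Y)$.
\end{prp}

\begin{proof}
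The object $\scO \oplus \scO(-1)$ is presilting by Lemma \ref{lm:ambient},
so that $(\scO, \scO(-1))$ is a silting sequence by Lemma \ref{lm:quotient}.
Let $\scK_p \subset \scD(Y)$ consist of the complexes
which are acyclic on $Y_p$, and put
$$
 \scN_p = \langle \scK_p, \ \scO, \ G_n^p \ (0 \le n < h_p) \rangle,
 \qquad 1 \le p \le s+1.
$$
Since $h_1 = 1$ and $G_0^1 = \scO_D$,
one has $\scN_1 = \langle \scO, \scO(-1) \rangle$.
Since $Y_{s+1}$ is affine, one has $\scN_{s+1} = \scD(Y)$.
It is therefore enough to prove the following for $1 \le p \le s$:
\begin{itemize}
 \item[(a)]
The objects $G_n = G_n^p$ for $0 \le n < h_p + h_{p+1}$
form a silting sequence in $\scD(Y) / \langle \scK_p, \scO \rangle$.
 \item[(b)]
Together with $\scK_p$ and $\scO$, they generate $\scN_{p+1}$.
\end{itemize}

Extensions in $\scD(Y) / \scK_p$ are computed on $Y_p$.
The triangle
$F_n \to \iota^! \iota_* F_n \to F_n \otimes K[-1]$,
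the isomorphism $\iota^! \scO \cong K[-1]$
and Lemma \ref{lm:vanishing} show that on $Y_p$,
$$
 \Ext^{>1}(G_m, G_n) = 0, \qquad
 \Ext^{>1}(G_m, \scO) = 0, \qquad
 \Ext^{>0}(\scO, G_n) = 0,
$$
and that there is an isomorphism
\begin{equation} \label{eq:ext1}
 \Ext^1(G_m, G_n) \cong \Hom_{D_p}(F_m, F_n \otimes K)
\end{equation}
which is natural in $F_m$.
By Lemma \ref{lm:ambient},
we can apply Lemma \ref{lm:quotient} with $P = \scO$, $a = 1$ and $b = 0$.
Thus in the quotient by $\scO$,
the groups $\Ext^{>1}(G_m, G_n)$ still vanish,
and $\Ext^1(G_m, G_n)$ is a quotient of \eqref{eq:ext1}.
The module \eqref{eq:ext1} is spanned by the lattice points
of a rational polyhedron,
and is finitely generated over $\Gamma(\scO_{D_p})$ by Gordan's lemma.
This verifies the conditions (1) and (2) of Lemma \ref{lm:criterion}.
The condition (3) for $n \ge 1$ follows from Lemma \ref{lm:factor}.
For $n = 0$, one has
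$$
 \Ext^2_{Y_p}(G_m, \scO(-1)) = H^1(D_p, F_m^{-1}) = 0,
$$
so that every morphism $G_m \to \scO_D[1]$ factors through $\scO[1]$
and vanishes in the quotient.
This proves (a).

For $p = s$, the objects $G_n = \iota_* K^{-n}$ with $0 \le n < h_s$
generate $\scK_{s+1}$ modulo $\scK_s$,
since $K^{h_s}$ is trivial on $D_s$.
Let $p < s$.
Modulo $\scK_{p+1}$,
the object $G_n^p$ is isomorphic to $G_k^{p+1}$ with $k = \nu_{p+1}(n)$,
and all $0 \le k < h_{p+1}$ occur.
It remains to show that our objects generate $\scK_{p+1}$.
For $0 \le n < h_p$, one has
$F_{n + h_{p+1}} \cong F_n(- Z_{p+1}^-)$.
The cokernel of the resulting map $G_{n + h_{p+1}} \to G_n$ on $Y_p$
is supported on
$$
 Y_p \setminus Y_{p+1} = \{ x = y_{p+1} = 0, \ y_p \ne 0 \},
$$
and on the chart $\{ y_p \ne 0 \}$
it is the Koszul complex of $(x, y_{p+1})$ twisted by $\scO(-n)$.
Since $\scO(h_p)$ is trivial on this chart,
these are all the twists of the Koszul complex.
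They generate $\scK_{p+1}$ modulo $\scK_p$, and (b) follows.
\end{proof}

As an example, let $r = 1$,
let $Q_1'$ be the standard triangle, and let $v = (-1, -1)$.
Then $X = Y$ is the total space of the canonical bundle of $\bP^2$,
and one can take $s = 2$.
The sequence is $(\scO, \scO(-1), \iota_* K^{-1})$,
and its last term is isomorphic to $\scO(-2)[1]$ modulo the others.

To pass from $Y$ to $X$,
we need to know the blocks for $X'$
away from the locus where all $\vartheta'_u$ with $u \ne 0$ vanish.
We build this into the induction:

\begin{dfn} \label{df:admissible}
A $\bT$-equivariant $R$-algebra $B$ is {\em thin} if the map
$$
 \bC[t][\vartheta_u^{\pm 1}] \to B[\vartheta_u^{-1}]
$$
is surjective for every primitive $u \in \bZ^2$.
A silting sequence $(E_0, \dots, E_l)$ in $\scD(X)$ is {\em admissible}
if it generates $\scD(X)$, the first term is $\scO_X$,
and the blocks of $E_1, \dots, E_l$ are thin.
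\end{dfn}

By comparing weights, one sees that a thin algebra satisfies
\begin{equation} \label{eq:thin}
 \vartheta_{u'} B[\vartheta_u^{-1}] = 0
 \quad \text{for } u' \notin \bZ u.
\end{equation}
We write $Y^u$ for the open substack $\{ \vartheta_u \ne 0 \}$ of $Y$.

\begin{lmm} \label{lm:thinY}
All the blocks in Proposition \ref{pr:Y} except that of $\scO$ are thin.
\end{lmm}

\begin{proof}
By Lemmas \ref{lm:quotient} and \ref{lm:ambient},
the block $B$ of $\scO(-1)$ is a quotient of $R / S_1 S_{-1}$.
It follows from \eqref{eq:theta} that
$\vartheta_u$ is zero in $B$ unless $h(u) = 0$.
If $h(u) = h(u') = 0$ and $u'$ is not proportional to $u$,
then $h(u + u') > 0$, and
$\vartheta_u \vartheta_{u'}$ is zero in $B$ by \eqref{eq:product}.
Since $\vartheta_u \vartheta_{-u} \in \bC[t]$,
this shows that $B$ is thin.

Fix a primitive $u$.
The objects of $\scD(Y) / \langle \scO, \scO(-1) \rangle$
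which are killed by a power of $\vartheta_u$
form a thick subcategory,
containing every complex which is acyclic on $Y^u$.
If $h(u) \ne 0$, then $x$ or $t_1$ trivializes $\scO(1)$ on $Y^u$.
If $h(u) = 0$, then $u$ is $\rho_0$ or $\rho_{s+1}$, say $\rho_0$.
By Lemma \ref{lm:chain},
the sections $x$ and $y_1$ of $\scO(1)$ have no common zero on $Y^u$,
so that the complexes
$$
 \scO(n-1) \to \scO(n)^{\oplus 2} \to \scO(n+1)
$$
are acyclic there.
In either case the thick subcategory contains every $\scO(n)$.
Hence all the remaining blocks vanish after inverting $\vartheta_u$.
\end{proof}

Assume now that $X'$ has an admissible sequence $(T_0, \dots, T_l)$.
By Lemma \ref{lm:lift}, we may suppose that its sum is presilting.
Put
$$
 \scE_j = \langle T_i(n) \mid i \le j, \ n \in \bZ \rangle \subset \scD(X).
$$
Then $\scE_0 = \scD(Y)$.
Moreover $\scE_l = \scD(X)$,
since $\scD(X)$ is generated by the objects $L(n)$
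for equivariant line bundles $L$ on $X'$.
Put $e = h_1 + \dots + h_s$.

\begin{lmm} \label{lm:higher}
Let $j \ge 1$, and assume that $\scE_{j-1}$ is generated
by a presilting object $P$.
Then $(T_j, T_j(-1), \dots, T_j(-e))$ is a silting sequence
in $\scD(X) / \scE_{j-1}$ which generates $\scE_j / \scE_{j-1}$,
and all its blocks are thin.
\end{lmm}

\begin{proof}
The generation follows from the exactness on $Y$
of the Koszul complex of $(x, y_1, \dots, y_s)$.

Let $B$ be the block of $T_j$ on $X'$,
which is a thin $R'$-algebra, and let $N$ be a graded $B$-module.
By \eqref{eq:thin}, one has $N[y_i^{-1}, y_{i'}^{-1}] = 0$
for $1 \le i < i' \le s$.
Hence the \v{C}ech complex of $\widetilde N(d)$,
for the covering of $Y$ given by $x, y_1, \dots, y_s$, is
\begin{equation} \label{eq:cech}
 N \oplus \bigoplus_{i=1}^s N[y_i^{-1}]_{\le d}
  \to \bigoplus_{i=1}^s N[y_i^{-1}].
\end{equation}
In particular, $\widetilde N(d)$ has no cohomology in degrees $> 1$.
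The algebra $B[y_i^{-1}]$ is spanned by monomials $t^c y_i^\alpha$
with $c \in \bN^r$.
If such a monomial has positive degree, then $\alpha > 0$,
so that it comes from an element of $B$
which vanishes in $B[y_{i'}^{-1}]$ for $i' \ne i$.
It follows from \eqref{eq:cech} that
\begin{equation} \label{eq:H1}
 H^1(Y, \widetilde B(d)) = 0 \qquad (d \ge 0).
\end{equation}

We next compute extensions in the quotient by $\scE_{j-1}$.
Put $P' = T_0 \oplus \dots \oplus T_{j-1}$, and let $k$ be a large integer.
By taking successive cones on $X'$ as in the proof of Lemma \ref{lm:lift},
we obtain a morphism $T_j \to C$ with cone in $\langle P' \rangle$
such that $\Ext^i_{X'}(P', C) = 0$ for $i > -k$.
For $i > -k$, Lemma \ref{lm:quotient} identifies
$$
 N^i = \Ext^i_{X'}(T_j, C)
$$
with $\Ext^i(T_j, T_j)$ computed in $\scD(X') / \langle P' \rangle$.
In this range $N^i$ is thus a $B$-module,
with $N^0 = B$ and $N^i = 0$ for $i > 0$.

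The cohomological dimension of $Y$ is at most $s$,
so that \eqref{eq:basechange} gives
$\Ext^i_X(P'(m), C(n)) = 0$ for $i > s - k$ and all $m$ and $n$.
Since $P$ is built from finitely many $P'(m)$,
there is a constant $b$ independent of $k$ and $n$
such that $\Ext^i_X(P, C(n)) = 0$ for $i > b - k$.
If $k$ is large enough, Lemma \ref{lm:quotient} now gives
$$
 \Ext^i_{\scD(X) / \scE_{j-1}}(T_j(-m), T_j(-n))
  = \Ext^i_X(T_j(-m), C(-n))
$$
for $i \ge 0$ and $0 \le m, n \le e$.
Denote this group by $W^i_{mn}$.
By \eqref{eq:basechange}, it is computed by a spectral sequence
from the cohomology of the sheaves $\widetilde{N^a}(m-n)$,
and only those with $a \ge -s-1 > -k$ are involved.
Their cohomology lies in degrees $0$ and $1$.
Hence $W^i_{mn} = 0$ for $i > 1$,
$$
 W^1_{mn} = H^1(Y, \widetilde B(m-n)),
$$
and there is an exact sequence
\begin{equation} \label{eq:hom}
 0 \to H^1(Y, \widetilde{N^{-1}}(m-n)) \to W^0_{mn}
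   \to H^0(Y, \widetilde B(m-n)) \to 0.
\end{equation}
The $R$-module $W^1_{mn}$ is finitely generated,
and is zero for $m \ge n$ by \eqref{eq:H1}.
Our sequence is therefore a silting sequence by Lemma \ref{lm:criterion}.

It remains to examine the blocks.
Fix a primitive $u$, and put $\xi = x$ if $h(u) \le 0$ and
$\xi = t_1^{-1}$ if $h(u) > 0$.
This is a section of $\scO(1)$ on $Y^u$
whose non-vanishing locus is affine.
This locus contains the support of $\widetilde B$ in $Y^u$,
by \eqref{eq:theta} if $h(u) \ne 0$
and by \eqref{eq:thin} applied to $y_1, \dots, y_s$ if $h(u) = 0$.
Hence the first term of \eqref{eq:hom} vanishes
after inverting $\vartheta_u$, and
$$
 W^0_{mn}[\vartheta_u^{-1}]
  = B[x, \xi^{\pm 1}, (\vartheta'_u)^{-1}]_{m-n}.
$$
Since $B$ is thin, the right hand side for $m = n = 0$
is spanned by the monomials of degree zero in
$x$, $t_1, \dots, t_r$, $\xi^{\pm 1}$ and $(\vartheta'_u)^{\pm 1}$.
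These are the monomials in
$x t_1, t_2, \dots, t_r$ and $\vartheta_u^{\pm 1}$,
so that the block of $T_j$ is thin over $R$.
For $n \ge 1$, composition with $\xi$ gives an isomorphism
$W^0_{n-1, n}[\vartheta_u^{-1}] \to W^0_{nn}[\vartheta_u^{-1}]$.
After inverting $\vartheta_u$,
the identity of $T_j(-n)$ thus factors through $T_j(-n+1)$,
and the block of $T_j(-n)$ becomes zero.
\end{proof}

These results close the induction:

\begin{prp} \label{pr:admissible}
The Cayley sum of any lattice polygons $Q_1, \dots, Q_r$
has a lattice triangulation
whose toric stack carries an admissible sequence.
\end{prp}

\begin{proof}
We use induction on the total number of lattice points of the polygons.
If every $Q_i$ is a point, then $X = \Spec R$ is smooth,
and the sequence $(\scO_X)$ is admissible.
Otherwise we may assume that $Q_1$ is not a point.
Choose a vertex $v$ of $Q_1$,
and let $Q_1'$ be the convex hull of the other lattice points of $Q_1$.
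Take $X'$ with an admissible sequence,
and construct $X$ as in Section \ref{sc:step}.
Proposition \ref{pr:Y} gives a silting sequence generating $\scE_0$.
Once a silting sequence generating $\scE_{j-1}$ is found,
Lemma \ref{lm:lift} gives a presilting generator of $\scE_{j-1}$,
and Lemma \ref{lm:higher} extends the sequence to one generating $\scE_j$.
For $j = l$, the result is admissible
by Lemmas \ref{lm:thinY} and \ref{lm:higher}.
\end{proof}

By Proposition \ref{pr:admissible} and Lemma \ref{lm:lift},
every Cayley sum of lattice polygons has
a toric stacky crepant resolution $X \to \Spec R$
with an equivariant presilting generator $T$
having $\scO_X$ as a summand.
The statements in the introduction follow from this:

\begin{proof}[Proof of Theorem \ref{th:main}]
Place $\Delta$ at height one in $\bR^{r+2}$.
Since $\dim \Delta = r+1$,
the projection along the given planes sends them
to $r$ linearly independent vectors,
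and each plane contains a vertex.
The $r$ linear forms dual to these vectors
take the values $0$ and $1$ at the vertices,
so that they are rational.
Their common kernel thus meets $\bZ^{r+2}$ in a lattice of rank two.
This lattice, together with one vertex from each plane,
generates a sublattice of finite index which contains all the vertices,
and with respect to which $\Delta$ is a Cayley sum of lattice polygons.

Take $X$ and $T$ for this Cayley sum.
Then $R_\Delta = R^G$ for a finite subgroup $G \subset \bT$,
and $[X/G]$ is the toric stack of the same triangulation
with respect to the original lattice.
The sum of $T \otimes \chi$ over the characters $\chi$ of $G$
generates $D^b \coh [X/G]$, contains the structure sheaf,
and has no self-extensions of positive degree.
Lemma \ref{lm:nccr} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
The ring in question is $R_A = R \otimes_{\bC[t]} A$,
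where $t_i$ is sent to $f_i$.
The assumption on the differentials means that
$\Spec A \to [\bA^r / (\Gm)^r]$ is smooth.
Since $R$, $X$ and $T$ are equivariant for $(\Gm)^r \subset \bT$,
we can change the base along this smooth morphism.
It follows that $R_A$ is a normal Gorenstein domain,
that $X_A = X \times_{\bA^r} \Spec A$ is
a stacky crepant resolution of $\Spec R_A$,
and that the pull-back of $T$ has no self-extensions of positive degree.
This pull-back is a generator because $X_A \to X$ is affine,
and Lemma \ref{lm:nccr} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aihara-Iyama}
Takuma Aihara and Osamu Iyama.
\newblock Silting mutation in triangulated categories.
\newblock {\em J. Lond. Math. Soc. (2)}, 85:633--668, 2012.

\bibitem{Altmann}
Klaus Altmann.
\newblock Minkowski sums and homogeneous deformations of toric varieties.
\newblock {\em Tohoku Math. J. (2)}, 47:151--184, 1995.

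\bibitem{BCS}
Lev~A. Borisov, Linda Chen, and Gregory~G. Smith.
\newblock The orbifold {C}how ring of toric {D}eligne--{M}umford stacks.
\newblock {\em J. Amer. Math. Soc.}, 18:193--215, 2005.

\bibitem{Broomhead}
Nathan Broomhead.
\newblock Dimer models and {C}alabi--{Y}au algebras.
\newblock {\em Mem. Amer. Math. Soc.}, 215, 2012.

\bibitem{Davison}
Ben Davison.
\newblock Consistency conditions for brane tilings.
\newblock arXiv:0812.4185.

\bibitem{Gulotta}
Daniel~R. Gulotta.
\newblock Properly ordered dimers, {$R$}-charges, and an efficient inverse algorithm.
\newblock {\em J. High Energy Phys.}, (10):014, 2008.

\bibitem{Hanihara-Nakajima}
Norihiro Hanihara and Yusuke Nakajima.
\newblock Non-commutative crepant resolutions via higher rank vector bundles.
\newblock arXiv:2611.35649.

\bibitem{Higashitani-Nakajima}
Akihiro Higashitani and Yusuke Nakajima.
\newblock Conic divisorial ideals of {H}ibi rings and their applications to non-commutative crepant resolutions.
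\newblock {\em Selecta Math. (N.S.)}, 25, 2019.

\bibitem{Hille-Perling}
Lutz Hille and Markus Perling.
\newblock Tilting bundles on rational surfaces and quasi-hereditary algebras.
\newblock {\em Ann. Inst. Fourier}, 64:625--644, 2014.

\bibitem{IU_note}
Akira Ishii and Kazushi Ueda.
\newblock A note on consistency conditions on dimer models.
\newblock {\em RIMS K\^oky\^uroku Bessatsu}, B24:143--164, 2011.

\bibitem{IU_special}
Akira Ishii and Kazushi Ueda.
\newblock Dimer models and the special {M}c{K}ay correspondence.
\newblock {\em Geom. Topol.}, 19:3405--3466, 2015.

\bibitem{Iyama-Yang}
Osamu Iyama and Dong Yang.
\newblock Silting reduction and {C}alabi--{Y}au reduction of triangulated categories.
\newblock {\em Trans. Amer. Math. Soc.}, 370:7861--7898, 2018.

\bibitem{Malter-Sheshmani}
Aimeric Malter and Artan Sheshmani.
\newblock Non-commutative crepant resolutions for (almost) simplicial toric algebras.
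\newblock arXiv:2602.21802.

\bibitem{Mozgovoy-Reineke}
Sergey Mozgovoy and Markus Reineke.
\newblock On the noncommutative {D}onaldson--{T}homas invariants arising from brane tilings.
\newblock arXiv:0809.0117.

\bibitem{Neeman}
Amnon Neeman.
\newblock The connection between the {$K$}-theory localization theorem of {T}homason, {T}robaugh and {Y}ao and the smashing subcategories of {B}ousfield and {R}avenel.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 25:547--566, 1992.

\bibitem{Nironi}
Fabio Nironi.
\newblock Grothendieck duality for {D}eligne--{M}umford stacks.
\newblock arXiv:0811.1955.

\bibitem{SVdB}
\v{S}pela \v{S}penko and Michel Van~den Bergh.
\newblock Non-commutative resolutions of quotient singularities for reductive groups.
\newblock {\em Invent. Math.}, 210:3--67, 2017.

\bibitem{SVdB_I}
\v{S}pela \v{S}penko and Michel Van~den Bergh.
\newblock Non-commutative crepant resolutions for some toric singularities {I}.
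\newblock arXiv:1701.05255.

\bibitem{SVdB_II}
\v{S}pela \v{S}penko and Michel Van~den Bergh.
\newblock Non-commutative crepant resolutions for some toric singularities {II}.
\newblock arXiv:1707.08245.

\bibitem{Toda-Uehara}
Yukinobu Toda and Hokuto Uehara.
\newblock Tilting generators via ample line bundles.
\newblock {\em Adv. Math.}, 223:1--29, 2010.

\bibitem{Tomonaga}
Ryu Tomonaga.
\newblock Non-commutative crepant resolutions of toric singularities with divisor class group of rank one.
\newblock arXiv:2510.26252.

\bibitem{VdB_NCCR}
Michel Van~den Bergh.
\newblock Non-commutative crepant resolutions.
\newblock In {\em The legacy of Niels Henrik Abel}, pages 749--770. Springer, Berlin, 2004.

\bibitem{VdB_ICM}
Michel Van~den Bergh.
\newblock Noncommutative crepant resolutions, an overview.
\newblock In {\em Proceedings of the International Congress of Mathematicians 2022}. EMS Press, Berlin, 2023.

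\end{thebibliography}

\end{document}
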